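\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Vanishing Cubic Twists by Reduction to a Cusp]%
{Vanishing Cubic Twists of Elliptic $L$-Functions by Reduction to a Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field. Fearnley, Kisilevsky
and Kuwata proved that if $E$ has infinitely many points over one cyclic
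extension of degree $1$ or $3$, then its rank grows in infinitely many
cyclic cubic extensions. We give a short proof which replaces the
theorems of Faltings and Merel by a count of the points of $y^2=x^3$
modulo a prime.
\end{abstract}

\maketitle

\section{Introduction.}

Let $E/\Q$ be an elliptic curve of conductor $N$, with $L$-function
$L(E,s)=\sum a_nn^{-s}$. To a primitive Dirichlet character $\chi$ we
attach the cyclic field $K_\chi$ which it cuts out, and the twist
\[
L(E,s,\chi)=\sum_{n\ge1}\chi(n)a_nn^{-s},
\]
which is entire because $E$ is modular. Kato \cite[Cor.~14.3]{Kato}
proved that $L(E,1,\chi)=0$ whenever $\chi$ occurs in
$E(K_\chi)\otimes\mathbb{C}$. One can therefore produce vanishing twists
by constructing points over cyclic fields.

The first two theorems below are due to Fearnley, Kisilevsky and Kuwata
\cite{FKK}, whose lettering we keep. All our references to that paper
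are to its arXiv version of November 2007.

\begin{mainthm}\label{A}
Suppose that $L(E,1)\ne0$, and let $\ell$ be a sufficiently large prime.
Then $L(E,1,\chi)\neq0$ for $\gg X/\log X$ characters $\chi$ of order
$\ell$ whose conductor is a prime less than $X$.
\end{mainthm}

\begin{mainthm}\label{B}
Suppose that $E$ has infinitely many points over $\Q$ or over some
cyclic cubic field. Then $L(E,1,\chi)=0$ for infinitely many characters
$\chi$ of order $3$.
\end{mainthm}

\begin{mainthm}\label{C}
Suppose that $\#E(\Q)\ge6$ and $\#E(\Q)\ne7$. Then infinitely many
characters $\chi$ of order $3$ satisfy $\rk E(K_\chi)>\rk E(\Q)$, and
hence $L(E,1,\chi)=0$.
\end{mainthm}

We regard Theorem~\ref{B}, with its form over an arbitrary number field
\cite[Theorem~5.1]{FKK}, as the main theorem. It is proved in full in
\S4 and \S5. The idea is to rescale the equation of $E$ so that it
reduces to $y^2=x^3$ modulo a prime $p$. The lines of slope $1$ which
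cut out a cubic of square discriminant are then parametrized by a curve
whose reduction is a parabola. From one suitable line we obtain about
$p/2$ such lines, distinct modulo $p$. Since $y^2=x^3$ has only $p$
affine points over $\F_p$, they cannot all meet it three times. One of
them therefore gives a cyclic cubic field in which $p$ is inert.

Short proofs of the two companion theorems are given in \S3 and \S6.
Theorem~\ref{C} falls short of the statement in \cite{FKK}, which does
not exclude $\#E(\Q)=7$. The calculation for that case is omitted there,
and we show in \S7 that the indicated argument does not apply to it. We
have no proof in that case.

\section{Earlier Work}

The proof of Theorem~\ref{B} in \cite{FKK} takes place on a $K3$ surface
which parametrizes cyclically ordered triples of collinear points of
$E$, fibred by the slope of the line. The rational points are shown to
be Zariski dense. Merel's theorem, applied to the Jacobian fibration,
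then gives a fibre with infinitely many of them. Faltings' theorem,
applied to a cover of genus $3$, shows that infinitely many fields
occur, and Merel's theorem is used again to discard torsion points. A
ground field containing $\sqrt{-3}$ needs a separate height computation.
From this proof we keep the idea of moving a line parallel to itself,
but none of the steps just listed.

We know of other proofs only when the ground field contains $\sqrt{-3}$,
where there is an explicit rational family of lines. Dokchitser
\cite{Do} combines this family with Faltings' theorem. Kashyap
\cite{Kas} combines it with Merel's theorem and the Weil bounds, and
distinguishes his fields by counting points modulo primes, as we do.

Our other tools also have precedents. The construction of points on a
quartic by means of parabolas goes back to Fermat and Euler
\cite[Ch.~XXII]{Di}. Corvaja and Zannier \cite[Appendix~1]{CZ} use a
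tangent construction to find points of a Kummer surface which do not
lift to the abelian surface. Pannekoek \cite{Pa} proves $p$-adic density
on Kummer surfaces from the fact that a single point can generate the
local points of a curve with additive reduction. Lemma~\ref{lift} is an
elementary instance of that principle.

Apart from Kato's theorem, needed only to pass to $L$-values, our proof
of Theorem~\ref{B} uses Chebotarev's theorem for abelian extensions and
textbook facts on elliptic curves, chiefly the following
\cite[IV.1, IV.6.4, VII.2.2, VII.3.4]{Si}. Take an integral Weierstrass
equation over a finite extension $F$ of $\Q_p$, with $p$ odd and
$\ord p=1$. The non-integral points, together with $O$, form a subgroup
$E_1(F)$ of finite index. On it the parameter $z=-x/y$ satisfies
$\ord x=-2\ord z$ and $\ord y=-3\ord z$. Write $\alpha\sim\beta$ if
$\alpha/\beta\equiv1\bmod p$.
\begin{enumerate}
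\item[(F1)] A point $P\ne O$ of $E_1(F)$ with $\ord z(P)>1/(p-1)$ has
infinite order.
\item[(F2)] There is an isomorphism $\log\colon E_1(\Q_p)\to p\Z_p$ such
that $x(P)\sim(\log P)^{-2}$ and $y(P)\sim-(\log P)^{-3}$ for $P\neq O$.
\end{enumerate}

\section{Non-Vanishing Twists}

This section is independent of the later ones. We use the simplest case
of the congruence in \cite[Theorem~3.5]{FKK}, which we rederive. In
place of Serre's open image theorem we use a local argument of the kind
found in \cite[\S1.11]{Se}.

\begin{lem}\label{frob}
Let $q\nmid N$ be a prime, and let $\ell$ be a prime not dividing
$2qN\cdot\#E(\F_q)$. Then the primes $p$ with $p\equiv1$ and
$a_p\not\equiv2\bmod\ell$ have positive density.
\end{lem}

\begin{proof}
Suppose not. By Chebotarev's theorem, every element of
$\Gal(\overline\Q/\Q(\zeta_\ell))$ acts on $E[\ell]$ with determinant
$1$ and trace $2$. This group then acts through an $\ell$-group, so it
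fixes a non-zero subspace. In that subspace the cyclic group
$\Gal(\Q(\zeta_\ell)/\Q)$, of order $\ell-1$, has an eigenvector $P$.
Hence the composition factors of $E[\ell]$ are $\omega^i$ and
$\omega^{1-i}$ for some $i$, where $\omega$ is the cyclotomic character.

If $E$ were supersingular at $\ell$, then $P$ would lie in the formal
group with $\ord z(P)=1/(\ell^2-1)$, which is impossible in
$\Q_\ell(\zeta_\ell)$. So $E$ is ordinary, and reduction gives a
one-dimensional quotient of $E[\ell]$ on which inertia at $\ell$ acts
trivially. One of $\omega^i$, $\omega^{1-i}$ is therefore trivial. This
gives $a_q\equiv1+q\bmod\ell$, contrary to $\ell\nmid\#E(\F_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Lambda\colon\Q/\Z\to\Z$ be the even modular symbol of $E$, scaled
to be integral. By \cite[Ch.~I]{MTT}, $\Lambda(0)$ is a non-zero
multiple of $L(E,1)$, and for an even character $\chi$ of prime
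conductor $p\nmid N$ the sum $\sum_a\overline\chi(a)\Lambda(a/p)$ is a
non-zero multiple of $L(E,1,\chi)$. The Hecke relation at $p$ is
$a_p\Lambda(0)=\Lambda(0)+\sum_{a=0}^{p-1}\Lambda(a/p)$. If $\chi$ has
odd prime order $\ell$, it follows that
\[
\sum_{a=1}^{p-1}\overline\chi(a)\Lambda(a/p)\equiv(a_p-2)\Lambda(0)
\pmod{1-\zeta_\ell}.
\]
For large $\ell$ we have $\ell\nmid\Lambda(0)$, and each prime $p\nmid N$
of Lemma~\ref{frob} is the conductor of a character of order $\ell$ with
$L(E,1,\chi)\ne0$.
\end{proof}

\section{Parallel Lines and an Auxiliary Curve}

Let $k$ be a number field, and let $\p$ be a prime of $k$ with
$k_\p=\Q_p$ and $p\ge11$. Let $R\subset k$ be the local ring at $\p$,
and denote reduction by a bar. Fix $A,B\in\p R$. The line $y=x+u$ meets
the curve $y^2=x^3+Ax+B$ where
\[
f_u(x)=x^3+Ax+B-(x+u)^2
\]
vanishes. The discriminant of $f_u$ is
\begin{multline*}
\Delta(u)=-27u^4-4u^3+(54B-30A)u^2+(24A^2-4A+36B)u\\
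+A^2-4A^3+4B-27B^2-18AB.
\end{multline*}
All that matters is that the polynomial $D(v)=v^4\Delta(1/v)$ has degree
at most $4$ and reduces to $-27-4v$. Our auxiliary curve is
\[
C:\ s^2=D(v).
\]
Its reduction is the parabola $v=\varphi(s)$, where
$\varphi(s)=-(s^2+27)/4$. Call a point $(v,s)$ of $C$ \emph{good} if
$v\in R$ and $s\in R^\times$.

\begin{lem}\label{lift}
If $C$ has a good point, then every element of $\F_p^\times$ is equal to
$\bar s$ for some good point $(v,s)$.
\end{lem}

\begin{proof}
Let $(v_1,s_1)$ be good, and put $c=\bar s_1$. Since the sign of $s$ may
be changed, it is enough to find good points $(v_n,s_n)$ with
$\bar s_n=nc$ for $n=1,3,\dots,p-2$.

Suppose that $(v_n,s_n)$ has been found and that $n<p-2$. There is a
polynomial $g\in R[v]$ of degree at most $2$ such that
\[
g(v_1)=s_1,\qquad g(v_n)=s_n,\qquad (v-v_1)^2(v-v_n)\mid g^2-D.
\]
For $n=1$, take the quadratic Taylor polynomial of $\sqrt D$ at $v_1$.
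For $n>1$, add a multiple of $(v-v_1)^2$ to the linear one. We divide
only by $2s_1$ and, when $n>1$, by $v_n-v_1\equiv(1-n^2)c^2/4$. Both are
units.

Put $G(s)=\bar g(\varphi(s))-s\in\F_p[s]$, so that
\begin{equation}\label{norm}
G(s)\,G(-s)=(\bar g^2-\bar D)(\varphi(s)).
\end{equation}
The right side is divisible by $(s-c)^2(s-nc)$. As $G(-c)=2c$ and
$G(-nc)=2nc$ are non-zero, this cubic divides $G$. Now $G$ is non-zero,
has degree at most $4$, and \emph{has no term in $s^3$}. Its degree is
therefore $4$, and its fourth root is $-(n+2)c$.

In particular $\bar g$ has degree $2$. So $g^2-D$ is a quartic with unit
leading coefficient, and its fourth root $v'$ lies in $R$. Comparing the
roots of the two sides of \eqref{norm} gives
$\bar v'=\varphi(-(n+2)c)$, whence $\bar g(\bar v')=-(n+2)c$. We take
$(v_{n+2},s_{n+2})=(v',-g(v'))$.
\end{proof}

\begin{prop}\label{inert}
If $C$ has a good point, then there is $u\in R$ such that $\Delta(u)$ is
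a square in $k$ and $f_u$ is irreducible modulo $\p$.
\end{prop}

\begin{proof}
On $\F_p^\times$ the function $\varphi$ takes at least $(p-3)/2$
non-zero values. By Lemma~\ref{lift} there are thus at least $(p-3)/2$
units $u=1/v$, distinct modulo $\p$, for which $\Delta(u)=(su^2)^2$ is
the square of a unit.

A reducible cubic over $\F_p$ with non-zero square discriminant has
three distinct roots in $\F_p$. If all these $\bar f_u$ were reducible,
each of the disjoint lines $y=x+\bar u$ would contain three of the $p$
affine $\F_p$-points of $y^2=x^3$. But $3(p-3)/2>p$.
\end{proof}

\section{Vanishing Cubic Twists}

We prove the following statement, which contains Theorems 5.1 and 5.4 of
\cite{FKK}, and then deduce Theorem~\ref{B}.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over a number field $k$, and let $K_0/k$ be
cyclic of degree $1$ or $3$. If $E(K_0)$ is infinite, or if
$\sqrt{-3}\in k$, then there are infinitely many cyclic cubic extensions
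$K/k$ with $\rk E(K)>\rk E(k)$.
\end{thm}

Fix an equation $y^2=x^3+A_0x+B_0$ for $E$. Call a prime $\p$ of $k$
\emph{admissible} if $k_\p=\Q_p$ with $p\ge11$, the equation is integral
with good reduction at $\p$, the prime $\p$ splits completely in $K_0$,
and, in case $\sqrt{-3}\notin k$, we have $p\equiv2\bmod3$.

For $t\in k$ with $\ord_\p t<0$, the coordinates $(x/t^2,y/t^3)$ give an
equation for $E$ whose coefficients $A=A_0/t^4$ and $B=B_0/t^6$ lie in
$\p R$. Let $C_t$ be the curve attached to them in \S4.

\begin{lem}\label{start}
Under the hypotheses of Theorem~\ref{main}, let $\p$ be admissible. Then
$C_t$ has a good point for some $t\in k$ with $\ord_\p t<0$.
\end{lem}

\begin{proof}
If $\sqrt{-3}\in k$, take $t=1/p$ and $(v,s)=(0,\sqrt{-27})$. Suppose
from now on that $\sqrt{-3}\notin k$.

There is a triple $(P_1,P_2,P_3)$ in $E(K_0)$ with sum $O$, and with
$P_1$ of infinite order, on which $\Gal(K_0/k)$ acts by cyclic shifts,
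possibly trivially. Indeed, if $E(k)$ has a point $P$ of infinite order,
take $(P,-P,O)$. Otherwise take a point of infinite order in $E(K_0)$, a
non-zero multiple $P$ of it with trace $O$, and the triple
$(P,P^\sigma,P^{\sigma^2})$, where $\sigma$ generates the Galois group.
Embed $K_0$ in $k_\p=\Q_p$. After multiplying the triple by a positive
integer we may assume that $P_i\in E_1(\Q_p)$.

Put $\lambda_i=\log P_i$, so that $\sum\lambda_i=0$ and
$\lambda_1\neq0$. Since $p\equiv2\bmod3$,
\[
\lambda_2^2-\lambda_1\lambda_3
=\lambda_1^2+\lambda_1\lambda_2+\lambda_2^2\ne0.
\]
So $(\lambda_1,\lambda_2,\lambda_3)$ and
$(\lambda_2,\lambda_3,\lambda_1)$ span the plane of vectors with sum
zero in $\Q_p^3$. Their $\Z_p$-span contains $(\pi,2\pi,-3\pi)$ for some
power $\pi$ of $p$. Approximating the two coefficients by integers $m$
and $n$, we obtain points $Q_i=mP_i+nP_{i+1}$ (indices modulo $3$) with
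\[
\log Q_1\sim\pi,\qquad\log Q_2\sim2\pi,\qquad\log Q_3\sim-3\pi.
\]

The three distinct points $Q_i=(x_i,y_i)$ have sum $O$, and the Galois
group again acts on them by cyclic shifts. They therefore lie on a line
defined over $k$. By (F2) this line is $y=tx+w$, where
\[
t=\frac{y_1-y_2}{x_1-x_2}\sim-\frac7{6\pi},\qquad
w=y_1-tx_1\sim\frac1{6\pi^3}.
\]
Thus $\ord_\p t<0$, and in the rescaled coordinates the line is $y=x+u$
with $u=w/t^3$ a unit. The roots $\xi_i=x_i/t^2$ of $f_u$ reduce to
$36/49$, $9/49$ and $4/49$, which are distinct because $p\geq11$. Hence
$\delta=(\xi_1-\xi_2)(\xi_2-\xi_3)(\xi_3-\xi_1)$ is a unit. It lies in
$k$, being invariant under cyclic shifts, and $\delta^2=\Delta(u)$. So
$(1/u,\delta/u^2)$ is a good point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given cyclic cubic extensions $K_1,\dots,K_r$ of $k$, with $r\ge0$, we
find another one in which the rank grows. The compositum
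$L=K_0K_1\cdots K_r$ is abelian of odd degree over $k$. By Chebotarev's
theorem, a positive density of primes of $k$ split completely in $L$
and, if $\sqrt{-3}\notin k$, are inert in $k(\sqrt{-3})$. Infinitely
many of them have degree one, so one of them, $\p$, is admissible.

Choose $t$ by Lemma~\ref{start} and then $u$ by
Proposition~\ref{inert}. A root $\xi$ of $f_u$ generates a cyclic cubic
extension $K/k$ in which $\p$ is inert, so $K$ is none of the $K_i$.
Consider
\[
P=\bigl(t^2\xi,\ t^3(\xi+u)\bigr)\in E(K).
\]
As $\bar f_u$ is irreducible, $\xi$ is a unit at $\p$. So
$P\in E_1(K_\p)$ with $\ord z(P)=-\ord t\ge1$, and $P$ has infinite
order by (F1). Its three conjugates are collinear, so $\Tr_{K/k}P=O$. If
$jP\in E(k)$ for an integer $j$, then $3jP=\Tr_{K/k}(jP)=O$, which
forces $j=0$. Hence $\rk E(K)>\rk E(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $k=\Q$. For each field $K$ given by Theorem~\ref{main}, a
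non-trivial character $\chi$ of $\Gal(K/\Q)$ occurs in
$E(K)\otimes\mathbb{C}$, and Kato's theorem gives $L(E,1,\chi)=0$.
\end{proof}

\begin{rem}
The proof shows that any given admissible prime can be made inert in
$K$. For $k=\Q$, Dirichlet's theorem can replace Chebotarev's: take a
large prime $p\equiv-1$ modulo three times the conductor of $L$.
\end{rem}

\section{Curves with Many Rational Torsion Points}

By Theorem~\ref{main}, one point of infinite order over a cyclic field
of degree $1$ or $3$ is enough to prove Theorem~\ref{C}. A single
parabola will supply it.

\begin{lem}\label{pole}
Let $E/\Q$ have the equation
\[
y^2+(a_1x+a_3)y=(x-e_1)(x-e_2)(x-e_3),
\]
and put $M=\sum e_i^2-\sum_{i<j}e_ie_j$. Suppose that for some odd prime
$\ell$ the $a_i$ and $e_i$ lie in $\Z_{(\ell)}$, that $a_1$ and the
differences $e_i-e_j$ $(i\neq j)$ are units, and that $\ell\mid M$. Then
$E$ has a point of infinite order over a cyclic field of degree $1$
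or~$3$.
\end{lem}

\begin{proof}
If $\ell=3$, then $3\mid\sum e_i$, since $M\equiv(\sum e_i)^2\bmod3$. So
in all cases an $\ell$-integral translation of $x$ turns the right side
into $x^3+a_4x+a_6$, with $3a_4=-M$. The line $y=h$ cuts out a cubic of
discriminant
\[
\Delta(h)=-4(a_4-a_1h)^3-27(a_6-a_3h-h^2)^2.
\]
Since $\ell\mid3a_4$, we have $\Delta\equiv4a_1^3h^3+W\bmod\ell$, where
$W=-4a_4^3-27(a_6-a_3h-h^2)^2$. One of the two terms of $W$ vanishes
modulo $\ell$, so $\overline W$ is the square of a polynomial of degree
at most $2$ over $\overline\F_\ell$.

As $\Delta(0)$ is the square of a unit, the quadratic Taylor polynomial
$g$ of $\sqrt\Delta$ at $0$ lies in $\Z_{(\ell)}[h]$. Square roots of a
unit modulo $h^3$ are unique up to sign, so $\bar g^2=\overline W$. If
$\beta$ is the coefficient of $h^2$ in $g$, we get
\[
\Delta-g^2=\mu h^3-\nu h^4\equiv4a_1^3h^3\bmod\ell,
\qquad\nu=27+\beta^2\neq0.
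\]
Thus $\mu$ is a unit and $\ell\mid\nu$. If $\ell=3$, then $3\mid\beta$
and $9\mid\nu$. Now $\Delta(\mu/\nu)$ is a square, so a point of $E$
with $y=\mu/\nu$ is defined over a cyclic field of degree $1$ or $3$. It
has $\ord_\ell z=\frac13\ord_\ell\nu>1/(\ell-1)$, and (F1) applies.
\end{proof}

The lines with $M=0$ are those used in \cite{Do} and \cite{Kas}. Here we
need that equation only modulo $\ell$.

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $E(\Q)$ is finite. By Mazur's classification
\cite{Ma}, it contains $\Z/2\Z\times\Z/4\Z$ or a point $P$ of order $6$,
$8$, $9$ or $10$. If $P$ has order $8$, the isogenous curve
$E/\langle4P\rangle$ contains $\Z/2\Z\times\Z/4\Z$, generated by the
images of $E[2]$ and $P$. Ranks are invariant under isogeny, so we may
omit this order.

\smallskip
\emph{The group $\Z/2\Z\times\Z/4\Z$.} Here $E$ is
$y^2=x(x+1)(x+\lambda^2)$ with $\lambda\ne0,\pm1$ (see \cite{Ku}).
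Replacing $y$ by $y+x+\lambda^2$ gives
\[
y^2+2(x+\lambda^2)y=(x-\lambda)(x+\lambda)(x+\lambda^2),
\qquad M=\lambda^2(\lambda^2+3).
\]
Lemma~\ref{pole} applies with any prime $\ell\ge5$ which divides the
numerator of $\lambda^2+3$. This numerator is divisible neither by $8$
nor by $9$, so such a prime exists unless $\lambda=\pm3$. In that case
replace $\lambda$ by $1/\lambda$, which gives an isomorphic curve.

\smallskip
\emph{Orders $6$, $9$ and $10$.} By \cite[Table~3]{Ku}, $E$ is
$y^2+(1-c)xy-by=x^3-bx^2$ with $c=s(r-1)$ and $b=rc$, where $r,s\in\Q$,
$r\ne0,1$, and respectively
\begin{equation}\label{kubert}
s=1,\qquad s(s-1)=r-1,\qquad(r+1)s^2-3rs+r=0.
\end{equation}
Replacing $y$ by $y+cx$ gives
\begin{equation}\label{tate}
y^2+\bigl((1+c)x-b\bigr)y=x(x-c)(x-rc),\qquad M=c^2(r^2-r+1).
\end{equation}
The numerator of $r^2-r+1$ is odd, greater than $1$, and not divisible
by $9$. Let $\ell$ be its largest prime factor. For order $10$, assume
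for the moment that $\ell\ge5$, so that $(r+1)^2\equiv3r$ is a unit.

Since $r(r-1)\equiv-1\bmod\ell$, both $r$ and $r-1$ are units. By
\eqref{kubert} so is $s$, and hence so is $c$. If $1+c\equiv0$, then
$s\equiv r$, and each equation in \eqref{kubert} forces $r\equiv0$ or
$1$. Thus $1+c$ is a unit, and Lemma~\ref{pole} applies.

There remains order $10$ with $\ell=3$. Then $r\in\{-1,2,\frac12\}$, and
the only rational solution of the third equation in \eqref{kubert} is
$(r,s)=(-1,\frac13)$. After scaling, the curve is $y^2+(x-18)y=x^3-36x$,
for which
\[
\Delta(h)=(432+18h-10h^2)^2+1336h^3-127h^4.
\]
The line $y=1336/127$ gives the required point, by (F1) at the prime
$127$.
\end{proof}

\section{An Example: Points of Order Seven}

In \cite[\S6]{FKK} one starts from a line through three distinct affine
torsion points. It gives two points $Q$ and $Q'$ on the discriminant
curve of the lines parallel to it, and one checks that $Q-Q'$ has
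infinite order. This is carried out there for $\Z/6\Z$ and
$\Z/2\Z\times\Z/4\Z$, and the other cases are said to be similar.

If $E(\Q)$ is generated by a point $P$ of order $7$, the only such line,
up to sign, passes through $P$, $2P$ and $4P$. It is the line $y=0$ in
\eqref{tate}, where now $s=r$ and $c=r(r-1)$. Expanding the discriminant
of the cubic cut out by $y=h$ gives
\[
\Delta(h)=g(h)^2-\frac{4(r^2-r+1)^3}{c^2}\,h^4,
\]
where
\[
g(h)=c^4-c\,(r^3-6r^2+3r+1)\,h-\frac{(r-2)(r+1)(2r-1)}{c}\,h^2.
\]
For instance, $r=2$ gives $\Delta(h)=(16+18h)^2-27h^4$. On the curve
$\delta^2=\Delta(h)$, let $Q=(0,c^4)$ and $Q'=(0,-c^4)$. The function
$(\delta-g(h))/h^2$ has divisor $2Q-2Q'$, so $Q-Q'$ is killed by $2$ for
every $r$. Thus neither the construction of \cite[\S6]{FKK} nor that of
Lemma~\ref{pole} yields a new line. Theorem~\ref{B} still applies to
such a curve as soon as one cyclic cubic point of infinite order is
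known.

\end{document}
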